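\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Var}{\mathbb V}
\newcommand{\1}{\mathbf 1}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\by}{\mathbf y}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{\textbf{Exact Rates in Multivariate Central Limit Theorems for Random Simplicial Complexes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We study the joint normal approximation of volume-power functionals of the Vietoris-Rips complex over a Poisson point process in a convex body. For smooth test functions, the exact order of the error is found in all regimes and for all exponents with finite variance. The same order holds uniformly over convex sets in the sparse and thermodynamic regimes. For nonnegative exponents, and thus for the $f$-vector, it holds in the multivariate Kolmogorov distance in all regimes, although the dense limit is degenerate. Over convex sets it fails in the dense regime, where a slower rate appears. All results also hold for the \v{C}ech complex.

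\section{Introduction}

The face numbers of a random geometric complex, and more generally the sums of powers of the volumes of its faces, are close to Gaussian whenever there are many faces. Several upper bounds for the error are known. They deteriorate for strongly negative exponents, and for non-smooth test functions they rely on a nondegenerate limit, which is not available when the complex is dense. In this paper we determine the exact order of the error.

\medskip
Let $W\subset\R^d$ be a convex body of volume one and $\eta_t$ a Poisson point process of intensity $t$ on $W$. The faces of the \emph{Vietoris-Rips complex} $\mathcal R(\eta_t,\delta)$ are the subsets of $\eta_t$ of diameter at most $\delta$. Writing $\Delta(S)$ for the volume of a $k$-face $S$, the \emph{volume-power functionals} are
$$
\cV_k^{(\alpha)}=\sum_{S\ k\text{-face}}\Delta(S)^\alpha ,
$$
and $\cV_k^{(0)}=f_k$ counts the $k$-faces. Put $\rho=t\delta^d$. Following Penrose \cite{P03}, the regime is sparse, thermodynamic or dense if $\rho$ tends to zero, to a positive number or to infinity. Let $F$ be the centered and normalized vector $(\cV_{k_1}^{(\alpha_1)},\dots,\cV_{k_n}^{(\alpha_n)})$, $k_1\le\dots\le k_n$, and let $Z$ be the centered Gaussian vector with the same covariance matrix. Akinwande and Reitzner \cite{AR} bounded the smooth distance $d_3(F,Z)$ by a multiple of
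\begin{equation}\label{eq:AR}
t^{-1/2}\max\{1,\rho^{-k_n/2}\},
\end{equation}
and suggested that the rate $t^{-1/2}$ is optimal in the thermodynamic and dense regimes.

\medskip
The role of the exponent is described by $p=(d-k+1)/|\alpha|$ for $\alpha<0$, and $p=\infty$ for $\alpha\ge0$. The variance of $\cV_k^{(\alpha)}$ is finite exactly if $p>2$. In Theorem~\ref{thm:smooth} we prove, in this whole range and in all regimes, that
$$
c\,\gamma\le d_3(F,Z)\le C\,\gamma
$$
with an explicit quantity $\gamma$, the maximum of one term for each coordinate. For $\rho\le1$ this term is of order
$$
(t\rho^k)^{-1/2}\ \ (p>3),\qquad (t\rho^k)^{-1/2}\log(et\rho^k)\ \ (p=3),\qquad (t\rho^k)^{1-p/2}\ \ (2<p<3).
$$
For $\rho>1$ it is given in \eqref{eq:gamma}. If $p>3$ in all coordinates, then $\gamma$ is of order \eqref{eq:AR}, which confirms the suggested optimality. Theorem~\ref{thm:convex} shows that $\gamma$ is also the exact order of the convex distance $d_c$ and of the Kolmogorov distance $d_K$ if $\rho$ is bounded, and in all regimes if $n=1$.

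In the dense regime the limiting covariance matrix has rank one, and the two distances separate. For nonnegative exponents Theorem~\ref{thm:dense} gives $d_K(F,Z)\le Ct^{-1/2}$. Hence \emph{the $f$-vector satisfies a multivariate Berry-Esseen theorem of exact order \eqref{eq:AR} in all regimes}. The corresponding statement for convex sets is false. By Theorem~\ref{thm:curved}, if $\rho\ge1$ and the vector consists of $f_0$ and at least one further functional, then
$$
d_c(F,Z)\ge c\,(\delta^{-d}+t\delta)^{-1/2},
$$
and this is the exact order for $(f_0,f_k)$.

\medskip
The preprint version of \cite{AR} states the bound \eqref{eq:AR} for $\alpha_i>-d/2$. By the above this range is too large, and in \cite{vW} the journal version is applied under the condition $p>4$. For $k=1$, Reitzner, Schulte and Th\"ale \cite{RST} obtained rates for $p>4$. Trauthwein \cite{T22,T24} reached $2<p\le4$, with a $d_3$-bound $\min\{t,t\rho\}^{-\kappa}$ for every $\kappa<1-2/p$. Our exponent $\min\{1/2,\,p/2-1\}$ is larger for all $2<p<4$. In \cite{T24} a convex distance bound under such moment assumptions is described as out of reach of the method. Schulte and Yukich \cite{SY19,SY23} proved the rate $t^{-1/2}$ in the convex distance for stabilizing functionals. This covers the thermodynamic regime, under a moment condition of order greater than six and with a constant of order $\lambda^{-3/2}$, where $\lambda$ is the smallest eigenvalue of the covariance matrix. Univariate upper bounds under local dependence are given in \cite{CS,Ja,TY}. For independent sums with degenerate covariance, the rate over rectangles is known up to logarithms if any three components are nondegenerate \cite{FKLZ}. We know of no earlier matching lower bounds for these functionals with the exact covariance matrix.

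Our main tool is a coupling in the spirit of zero biasing \cite{GR} and Palm couplings \cite{CRX}. Its increments are nonnegative, which allows us to reverse the resulting bound; for independent sums such a reversal goes back to Hall and Barbour \cite{HB}. Conditioning to create independent blocks appears for instance in \cite{Ji}. The recursion in Section~\ref{sec:dense} follows \cite{Go,SY19}, and the removal of the third order term by symmetry is familiar from exchangeable pairs \cite{Bo}.

Two questions remain open, both for $n\ge2$ in the dense regime. For negative exponents we find the order of $d_3$, but only lower bounds for $d_K$ and $d_c$. Also, outside the cases of Corollary~\ref{cor:dense} we do not know the order of $d_c$. The \v{C}ech complex is treated in Section~\ref{sec:Cech}.

\section{Preliminaries}

The ball with center $x$ and radius $r$ is $B^d(x,r)$, and $B^d=B^d(0,1)$. The constants $c,C>0$ may change from line to line. They depend only on $W$, on the pairs $(k_i,\alpha_i)$, and on an upper bound $\rho_0$ for $\rho$ when one is assumed. We write $a\asymp b$ if $cb\le a\le Cb$.

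\subsection{Poisson point processes}

The facts in this subsection can be found in \cite{La,LP,RS}. Let $\eta$ be a Poisson process with finite diffuse intensity measure $\mu$, viewed as a finite set. We integrate over finite sets by
$$
\int f(S)\,dS=\sum_{j\ge0}\frac1{j!}\int f(\{x_1,\dots,x_j\})\,d\mu^j .
$$
Then $\int\sum_{A\subset S}f(A,S\setminus A)\,dS=\iint f(A,B)\,dA\,dB$, and the Mecke formula reads
$$
\E\sum_{S\subset\eta}f(S,\eta)=\int\E f(S,\eta\cup S)\,dS .
$$
Put $D_H\Phi=\Phi(\eta\cup H)-\Phi(\eta)$ and $D_x=D_{\{x\}}$. The Poincar\'e inequality is $\Var\Phi\le\int\E(D_x\Phi)^2\mu(dx)$. By the Harris inequality, bounded increasing functionals of $\eta$ are nonnegatively correlated. The Skorohod integral $J(Y)=\sum_{x\in\eta}Y_x(\eta\setminus\{x\})-\int Y_x\,\mu(dx)$ is centered and satisfies
\begin{equation}\label{eq:skorohod}
\E J(Y)^2\le\int\E Y_x^2\,d\mu+\iint\E(D_yY_x)^2\,d\mu^2 .
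\end{equation}

Let $F$ be a square integrable U-statistic $\sum_{S\subset\eta}w(S)$, $w\ge0$, minus its mean. Put $g(A)=\int w(A\cup B)\,dB$, and let $g^{(j)}$ be the restriction of $g$ to sets of $j$ points. Then
\begin{equation}\label{eq:chaos}
F=\sum_{j\ge1}\frac1{j!}I_j(g^{(j)}),\qquad D_xF=\sum_{j\ge1}\frac1{(j-1)!}I_{j-1}(g^{(j)}(x,\cdot)).
\end{equation}
The Wiener-It\^o integrals $I_j$ are orthogonal, $\E I_j(f)^2=j!\|f\|_2^2$, and $D_yI_j(f)=jI_{j-1}(f(y,\cdot))$. If $f$ vanishes outside $M^j$, then $|I_j(f)|\le\|f\|_\infty(\eta(M)+\mu(M))^j$. Finally, for $\Phi\in L^2$,
\begin{equation}\label{eq:ibp}
\E F\Phi=\int\E\, G_xD_x\Phi\ \mu(dx),\qquad G_x=\sum_{j\ge1}\frac1{j!}I_{j-1}(g^{(j)}(x,\cdot)).
\end{equation}

\subsection{Random simplicial complexes}

We set $\Delta(S)^0=1$ for every $S$, and $\Delta(S)=1$ for singletons. A sequence of distinct pairs $(k_1,\alpha_1),\dots,(k_n,\alpha_n)$ with $0\le k_1\le\dots\le k_n$ is \emph{admissible} if
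$$
2\alpha_i>-(d-k_i+1)\ \text{ for }1\le k_i\le d,\qquad \alpha_i=0\ \text{ otherwise}.
$$
Throughout, the sequence is admissible, $t\rho^{k_n}\ge1$, and $\delta$ is below a sufficiently small constant. With the normalization of \cite{AR},
$$
F_i=\frac{\cV_{k_i}^{(\alpha_i)}-\E\cV_{k_i}^{(\alpha_i)}}{\delta^{\alpha_ik_i}\sigma_i},\qquad
\sigma_i=t^{1/2}\max\{\rho^{k_i/2},\rho^{k_i}\}\ge1 .
$$
The covariance matrix of $F$ is $\Sigma$, and $\lambda$ is its smallest eigenvalue.

We rescale by $\delta^{-1}$. Thus $\eta$ lives on $W'=\delta^{-1}W$ and has intensity measure $\mu=\rho\,dx$, of total mass $t$. The kernel of $F_i$ is $w_i(S)=\sigma_i^{-1}\Delta(S)^{\alpha_i}$ if $S$ has $k_i+1$ points and diameter at most one, and zero otherwise. The \emph{bulk} is the set of $x$ with $B^d(x,1)\subset W'$. By convexity, the points of $W'$ within distance $r\in\{\frac12,1\}$ of the boundary have $\mu$-measure of order $t\delta$.

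\subsection{Distances}

The distance $d_3(F,Z)$ is the supremum of $|\E h(F)-\E h(Z)|$ over all $h\in C^3$ whose second and third partial derivatives are bounded by one. For $n=1$, the Wasserstein distance $d_W$ uses $1$-Lipschitz functions instead. For a class $\cK$ of sets put
$$
d_\cK(F,Z)=\sup_{K\in\cK}|\P(F\in K)-\P(Z\in K)| .
$$
The closed convex sets give $d_c$, and the orthants $\{x\le a\}$ give $d_K\le d_c$. Both classes are closed under translations, dilations and the operations
$$
K^r=K+[-r,r]^n,\qquad K^{-r}=\{x\colon x+[-r,r]^n\subset K\}.
$$
Moreover,
\begin{equation}\label{eq:shell}
\P(Z\in K^r\setminus K^{-r})\le\Lambda r ,
\end{equation}
with $\Lambda=C\lambda^{-1/2}$ for convex sets \cite[Section 3]{BR} and $\Lambda=C\max_i\Sigma_{ii}^{-1/2}$ for orthants. If $\zeta$ is independent of $F$ and $Z$, and $\P(\zeta\in[-r,r]^n)\ge3/4$, then the usual smoothing inequality gives
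\begin{equation}\label{eq:smoothing}
d_\cK(F,Z)\le2\,d_\cK(F+\zeta,Z+\zeta)+4\Lambda r .
\end{equation}
Indeed, if $K$ is nearly extremal, test with $K^r$ or $K^{-r}$, according to the sign. A shift in $[-r,r]^n$ preserves the discrepancy up to $2\Lambda r$, and any other shift contributes at least $-d_\cK(F,Z)$.

For $0<s<1$ put $\bar s=\sqrt{1-s^2}$ and $h_s(x)=\E h(x+sZ)$. Differentiating $\E h(\bar sF+sZ)$, with $Z$ independent of $F$, shows that
\begin{equation}\label{eq:interpol}
\begin{gathered}
\E h(F)-\E h(Z)=\int_0^1s\,\mathcal E(s)\,ds,\\
\mathcal E(s)=\E\Big[\bar s^{-1}F\cdot\nabla h_s(\bar sF)-\sum_{i,l}\Sigma_{il}\,\partial_{il}h_s(\bar sF)\Big].
\end{gathered}
\end{equation}

\section{Moments of random simplices}

\subsection{Flat simplices}

\begin{lemma}\label{le:flat}
Let $1\le k\le d$ and $0\le q<d-k+1$. If $A\subset B^d$ consists of $j+1$ points, $0\le j\le k$, then
$$
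\int_{(B^d)^{k-j}}\Delta(A\cup\by)^{-q}\,d\by\le C\Delta(A)^{-q}.
$$
For $R\in\{\frac14,1\}$ and $0<r\le1$, the set $\{\by\in(RB^d)^k\colon\Delta(\{0\}\cup\by)<r\}$ has measure of order $r^{d-k+1}$.
\end{lemma}

\begin{proof}
We have $\Delta(A\cup\{y\})=\Delta(A)\operatorname{dist}(y,\operatorname{aff}A)/(j+1)$. The $r$-neighborhood of a $j$-flat meets $B^d$ in volume at most $Cr^{d-j}$. Integrating one point at a time proves the first claim. Integrating $y_k$ first bounds the measure in the second claim by
$$
C\int\big(r/\Delta(\{0,y_1,\dots,y_{k-1}\})\big)^{d-k+1}\,dy_1\cdots dy_{k-1},
$$
which is at most $Cr^{d-k+1}$ by the first claim for $k-1$. For the lower bound, take $y_k$ within distance $r$ of the span of the other points.
\end{proof}

In particular $\E(\cV_k^{(\alpha)})^2\ge\E\sum_S\Delta(S)^{2\alpha}=\infty$ if $2\alpha\le-(d-k+1)$, so the admissible range cannot be enlarged.

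For an admissible pair $(k,\alpha)$ and $0\le j\le k$, put $\beta=\min\{\alpha,0\}$ and $p_j=(d-j+1)/|\beta|$, with $p_j=\infty$ if $j=0$ or $\beta=0$. Then $p_0\ge\dots\ge p_k>2$. For $x\ge1$ define
$$
\psi_p(x)=\begin{cases}x^{-3},&p>3,\\ x^{-3}\log(ex),&p=3,\\ x^{-p},&2<p<3,\end{cases}
$$
and let $\Theta(y)=\min\{y^2,y^3\}$. Integrating the tail estimate of Lemma~\ref{le:flat} gives, for $R\in\{\frac14,1\}$,
\begin{equation}\label{eq:Theta}
\int_{(RB^d)^j}\Theta\big(\Delta(\{0\}\cup\by)^\beta/x\big)\,d\by\asymp\psi_{p_j}(x).
\end{equation}
The rate in our theorems is $\gamma=\max_i\gamma(k_i,\alpha_i)$, where
\begin{equation}\label{eq:gamma}
\gamma(k,\alpha)=\begin{cases}
t\rho^k\,\psi_{p_k}(t^{1/2}\rho^{k/2}),&\rho\le1,\\[4pt]
\displaystyle\sum_{j=0}^kt\rho^j\,\psi_{p_j}(t^{1/2}\rho^j),&\rho>1 .
\end{cases}
\end{equation}
The $j$-th summand accounts for flat $j$-faces, each of which lies in about $\rho^{k-j}$ flat $k$-faces. Note that $1/\min_i\sigma_i\le\gamma\le C$, and that $\gamma\to0$ if $\delta\to0$ and $t\rho^{k_n}\to\infty$.

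\subsection{The covariance structure}

For $|A|=j+1\le k_i+1$ write $g_i(A)=\sigma_i^{-1}\rho^{k_i-j}\,\bar g_i(A)$. Thus $(k_i-j)!\,\bar g_i(A)$ is the Lebesgue integral of $\Delta^{\alpha_i}$ over all completions of $A$ to a $k_i$-face in $W'$. It vanishes if $A$ has diameter greater than one. By Lemma~\ref{le:flat},
\begin{equation}\label{eq:gbound}
\bar g_i(A)\le C\Delta(A)^{\beta_i},\qquad
\int_{|B|=j}g_i(\{x\}\cup B)^2\,dB\le C\sigma_i^{-2}\rho^{2k_i-j}.
\end{equation}
If $A$ meets the bulk, then $\bar g_i(A)$ equals the corresponding integral $g_i^\infty(A)$ over $\R^d$. We put $m_i=g_i^\infty(\{0\})>0$. By \eqref{eq:chaos},
\begin{equation}\label{eq:cov}
\Sigma_{il}=\int_{A\ne\emptyset}g_i(A)g_l(A)\,dA .
\end{equation}
The limits of $\Sigma$ are studied in \cite{AR,vW}. We need the following uniform bounds.

\begin{theorem}\label{thm:cov}
\begin{enumerate}[(i)]
\item We have $\Sigma_{ii}\asymp1$. Further, $\lambda\ge c$ if $\rho\le\rho_0$, and $\lambda\ge c\rho^{-k_n}$ if $\rho\ge1$.
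\item Let $\rho\ge1$, and let the exponents $\alpha_i$ with $k_i\ge1$ be nonnegative and distinct. Then $\lambda\ge c\rho^{-1}$. If also $n=2$ and $k_1=0$, then $\lambda\ge c(\rho^{-1}+\delta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The bound $\Sigma_{ii}\le C$ follows from \eqref{eq:gbound}. Put
$$
q_j(u)=\int_{(B^d)^j}\Big(\sum_{i\colon k_i\ge j}u_i\,g_i^\infty(\{0\}\cup\by)\Big)^2d\by .
$$
Restricting \eqref{eq:cov} to sets which meet the bulk yields
$$
u^T\Sigma u\ge c\sum_jq_j\big((u_i\rho^{(k_i-j)/2})_{k_i\ge j}\big)\quad(\rho\le1),\qquad
u^T\Sigma u\ge c\sum_j\rho^{-j}q_j(u)\quad(\rho\ge1).
$$
Let $u\ne0$, and let $k$ be the largest $k_i$ with $u_i\ne0$. The term $j=k$ involves only $\sum_{k_i=k}u_i\Delta^{\alpha_i}$. It is positive, because distinct powers are linearly independent on every interval. So the first form is positive definite for every $\rho\in[0,1]$, and uniformly so by compactness. Also $\sum_jq_j$ is positive definite, and $q_0(u)=(u\cdot m)^2$. This proves (i).

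For (ii), note that $\Delta(\{0,y\}\cup\mathbf z)=\|y\|\,\Delta(\{0,y/\|y\|\}\cup\mathbf z)$. Hence $g_i^\infty(\{0,y\})\asymp\|y\|^{\alpha_i}$ as $y\to0$, if $k_i\ge1$. These functions are linearly independent, so $q_0+q_1$ is positive definite and $\lambda\ge c/\rho$.

Now let $n=2$ and $k_1=0$. If $x$ is within distance $\frac12$ of the boundary of $W'$, all faces at $x$ with a vertex beyond the nearest supporting hyperplane are missing. So $\bar g_2(\{x\})\le m_2-c$. The singletons in \eqref{eq:cov} now give $u^T\Sigma u\ge c(u_1+m_2u_2)^2+c\delta u_2^2\ge c\delta\|u\|^2$.
\end{proof}

\section{Central Limit Theorems}

\subsection{A coupling for Poisson U-statistics}

Let $\pi_{il}$ be the measure
$$
\1(A\ne\emptyset)\,w_i(A\cup B)\,w_l(A\cup B')\,dA\,dB\,dB'\,d\vartheta,\qquad 0\le\vartheta\le1 .
$$
By \eqref{eq:cov} its total mass is $\Sigma_{il}$. Given $(A,B,B',\vartheta)$, put $H=A\cup B\cup B'$ and
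$$
U=(1-\vartheta)D_{B'}F+\vartheta D_HF .
$$
The kernels are nonnegative. Hence $\vartheta D_AF\le U\le D_HF$ in each coordinate, and $U$ is nonnegative and increasing in $\eta$. For any $x\in A$, it depends only on $\eta\cap B^d(x,2)$.

\begin{lemma}\label{le:identity}
If $\phi\in C^1(\R^n)$ has bounded gradient, then
$$
\E F_i\,\phi(F)=\sum_l\int\E\,\partial_l\phi(F+U)\,d\pi_{il}.
$$
\end{lemma}

\begin{proof}
By the Mecke formula the left-hand side equals
$$
\int w_i(S)\,\E[\phi(F+D_SF)-\phi(F)]\,dS
=\sum_l\int_0^1\!\!\int w_i(S)\,\E[D_SF_l\ \partial_l\phi(F+\vartheta D_SF)]\,dS\,d\vartheta .
$$
Insert $D_SF_l=\sum_{\emptyset\ne A\subset S}\sum_{B'\subset\eta}w_l(A\cup B')$, and apply the Mecke formula to the sum over $B'$. This replaces $\eta$ by $\eta\cup B'$, and thus $F+\vartheta D_SF$ by $F+U$, where $S=A\cup B$. All integrals converge absolutely, since $\pi_{il}$ is finite.
\end{proof}

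\begin{lemma}\label{le:size}
We have $\int\E\min\{1,\|U\|\}\,d\pi_{il}\le C\gamma$.
\end{lemma}

\begin{proof}
We use Jensen's inequality and $\E D_HF_m=\sum_{\emptyset\ne T\subset H}g_m(T)$. It is then enough to bound $\int\min\{1,g_m(T)\}\,d\pi_{il}$, where $|A|=a+1$ is fixed and $T$ consists of $j+1\le k_m+1$ points in prescribed positions of $A,B,B'$.

Put $r=|H|-1=k_i+k_l-a$ and $T_0=A\cap T$. Translate a point of $A$ to the origin, taking it from $T_0$ if possible. By \eqref{eq:gbound} our integral is at most
$$
Ct\rho^r\int_{(B^d)^r}\frac{\Delta(A\cup B)^{\beta_i}}{\sigma_i}\,\frac{\Delta(A\cup B')^{\beta_l}}{\sigma_l}\,
\min\Big\{1,\frac{\rho^{k_m-j}\Delta(T)^{\beta_m}}{\sigma_m}\Big\}.
$$
Each point outside $T_0$ occurs in at most two of the three factors. By Finner's inequality \cite{Fi}, which here is a repeated Cauchy-Schwarz inequality, the integral over these points is at most a constant times the product of the three $L^2$-norms. Lemma~\ref{le:flat} with $q=2|\beta|$ therefore gives the bound
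\begin{equation}\label{eq:reduced}
Ct\rho^r\int_{(B^d)^b}\frac{\Delta(T_0)^{\beta_i}}{\sigma_i}\,\frac{\Delta(T_0)^{\beta_l}}{\sigma_l}\,
\min\Big\{1,\frac{\rho^{k_m-j}\Delta(T_0)^{\beta_m}}{\sigma_m}\Big\},
\end{equation}
where $b=|T_0|-1$, and an empty $T_0$ is read as $\{0\}$. Always $b\le\min\{a,j\}$. We shall use
$$
y_1y_2\min\{1,y_3\}\le\Theta(y_1)+\Theta(y_2)+\Theta(y_3).
$$

If $\rho>1$, put $y_i=\Delta(T_0)^{\beta_i}/(t^{1/2}\rho^b)$. Then \eqref{eq:reduced} is at most $Ct\rho^b\int y_iy_l\min\{1,y_m\}$. By \eqref{eq:Theta} this is bounded by the summands of index $b$ in \eqref{eq:gamma}.

If $\rho\le1$, put $y_i=\Delta(T_0)^{\beta_i}/\sigma_i$. Since $r\ge\max\{k_i,k_l,j\}$, and $\Theta(\kappa y)\le\kappa\Theta(y)$ for $\kappa\le1$, \eqref{eq:reduced} is at most
$$
Ct\int\big(\rho^{k_i}\Theta(y_i)+\rho^{k_l}\Theta(y_l)+\rho^{k_m}\Theta(y_m)\big).
$$
This is at most $C\gamma$ by \eqref{eq:Theta}, because $\psi_{p'}\le C\psi_p$ for $p'\ge p$.
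\end{proof}

\subsection{Smooth test functions and lower bounds}

The next theorem holds for every admissible sequence and every $\rho$.

\begin{theorem}\label{thm:smooth}
We have
$$
d_3(F,Z)\asymp\gamma\qquad\text{and}\qquad d_c(F,Z)\ge d_K(F,Z)\ge c\gamma .
$$
If $n=1$, then also $d_W(F,Z)\asymp\gamma$.
\end{theorem}

Thus the rate \eqref{eq:AR} is optimal if $3\alpha_i>-(d-k_i+1)$ for all $\alpha_i<0$. For $n=1$ and bounded $\rho$ it is false beyond this range.

\begin{proof}
By Lemma~\ref{le:identity}, the integrand in \eqref{eq:interpol} is given by
\begin{equation}\label{eq:Es}
\mathcal E(s)=\sum_{i,l}\int\E\big[\partial_{il}h_s(\bar s(F+U))-\partial_{il}h_s(\bar sF)\big]\,d\pi_{il}.
\end{equation}
So Lemma~\ref{le:size} gives $d_3\le C\gamma$. For $n=1$ and $\pi=\pi_{11}$ we also have
\begin{equation}\label{eq:stein}
\E[Ff(F)-\Sigma f'(F)]=\int\E[f'(F+U)-f'(F)]\,d\pi .
\end{equation}
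For a Lipschitz test function, the solution of Stein's equation has a bounded Lipschitz derivative. Hence $d_W\le C\gamma$.

The distances do not increase when we pass to one coordinate, so for the lower bounds let $n=1$. We first show that there are constants $L_0$ and $c_0>0$ with
\begin{equation}\label{eq:lowU}
\int\E\big[\min\{1,U\}\,\1(|F|\le L_0)\big]\,d\pi\ge c_0\gamma .
\end{equation}
We integrate only over $\vartheta\ge\frac12$, where $U\ge\frac12D_AF$.

Let $\rho\le1$. For $|A|=k+1$ we have $D_AF\ge w(A)$. If $\P(|F|\le L_0)\ge\frac12$, the left-hand side of \eqref{eq:lowU} is therefore at least $c\int\Theta(w(A))\,dA$. This is at least $c\gamma$, by \eqref{eq:Theta} if $\alpha\le0$, and by $\Theta(y/\sigma)\ge\sigma^{-3}\Theta(y)$ if $\alpha>0$.

Let $\rho>1$. Fix $j\le k$; for $\alpha>0$ only $j=0$ is needed. Consider sets $A\subset B^d(x,\frac14)$ of $j+1$ points which contain a bulk point $x$. Fix $k-j$ disjoint balls in $\frac14B^d$ and translate them by $x$. Any choice of one point from each ball completes $A$ to a $k$-face $S$ with $\Delta(S)^\alpha\ge c\Delta(A)^\beta$. For $\alpha\le0$ this holds because all heights are less than one. For $\alpha>0$ we take small balls around $k$ linearly independent vectors. With probability at least $c$, each ball contains at least $c\rho$ points of $\eta$. Hence, for $y_A=\Delta(A)^\beta/(t^{1/2}\rho^j)$,
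$$
g(A)\ge cy_A\qquad\text{and}\qquad\P(D_AF\ge cy_A,\ |F|\le L_0)\ge c ,
$$
if $L_0$ is chosen large enough by Chebyshev's inequality. The $A$-marginal of $\pi$ is $g(A)^2dA$. So the left-hand side of \eqref{eq:lowU} is at least $c\int\Theta(y_A)\,dA\ge ct\rho^j\psi_{p_j}(t^{1/2}\rho^j)$. This proves \eqref{eq:lowU}.

Take a smooth convex function $f_*$ which is affine on $(-\infty,-L_0-1]$, vanishes on $[L_0+2,\infty)$, and has $f_*''\ge1$ on $[-L_0,L_0+1]$. For $L\ge L_0+2$ put $f(x)=f_*(x)\chi(x/L)$, where $\chi$ is smooth, equals one on $[-1,\infty)$ and vanishes on $(-\infty,-2]$. Then $f$ has compact support and is convex on $[-L,\infty)$. Moreover $|f'|,|f''|\le C$ uniformly in $L$. Since $U\ge0$,
$$
f'(F+U)-f'(F)\ge\min\{1,U\}\big(\1(|F|\le L_0)-C\,\1(F<-L)\big).
$$
Both $U$ and $F$ are increasing in $\eta$. The Harris inequality gives
$$
\E[\min\{1,U\}\1(F<-L)]\le\Sigma L^{-2}\,\E\min\{1,U\}.
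$$
By \eqref{eq:lowU} and Lemma~\ref{le:size}, \eqref{eq:stein} is thus at least $(c_0-CL^{-2})\gamma$. We fix $L$ so that this is at least $c_0\gamma/2$. The function $h(x)=xf(x)-\Sigma f'(x)$ satisfies $\E h(Z)=0$. Its total variation and its first three derivatives are bounded by a constant. Hence $c_0\gamma/2\le\E h(F)\le C\min\{d_3,d_W,d_K\}$.
\end{proof}

\subsection{Multivariate Central Limit Theorem for convex sets}

\begin{theorem}\label{thm:convex}
Assume that $\rho\le\rho_0$ or that $n=1$. Then, for every admissible sequence,
$$
d_c(F,Z)\asymp d_K(F,Z)\asymp\gamma .
$$
\end{theorem}

No logarithmic factor is lost, even if $F$ has hardly more than two moments. The reason is that the part of $\eta$ far from $A$ smooths the test function in \eqref{eq:Es}, whatever happens near $A$.

To make this precise, call $B^d(z,\frac12)$ a \emph{block} if $z\in4\mathbb Z^d$ and $B^d(z,2)\subset W'$. Its \emph{collar} is $B^d(z,\frac32)\setminus B^d(z,\frac12)$. The number of blocks is of order $\delta^{-d}$. Let $Y_z\in\R^n$ be the sum of $(w_i(S))_i$ over all faces $S$ which meet the block. It depends only on the block and its collar. Let $\varphi_z$ be the conditional characteristic function of $Y_z$, given the points in the collar. The random functions $\varphi_z$ are independent and identically distributed.

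\begin{lemma}\label{le:fourier}
Under the assumptions of Theorem~\ref{thm:convex},
$$
\E|\varphi_z(\xi)|\le(1+c\delta^d\|\xi\|^2)^{-c}\qquad\text{for }\|\xi\|\le c/\gamma .
$$
\end{lemma}

\begin{proof}
We drop the index $z$. A prime indicates that the points in the block have been resampled. Then
$$
1-\E|\varphi(\xi)|^2=\E[1-\cos(\xi\cdot(Y-Y'))].
$$

Let $\rho\le\rho_0$. Let $\mathcal S_k$ be the set of $(k+1)$-tuples in the block all of whose faces of dimension at most $d$ have volume above a small constant, chosen so that $\mathcal S_k$ has interior points. For $k\le k_n$, consider the event that the collar and the resampled block are empty and the points in the block form some $S\in\mathcal S_k$. These events are disjoint, and on the $k$-th one $S$ has density at least $c\rho^{k+1}$. There $Y'=0$, and $Y_i=\sigma_i^{-1}v_i(S)$, where $v_i(S)$ is the sum of $\Delta^{\alpha_i}$ over the $k_i$-faces of $S$. The $v_i$ are bounded on $\mathcal S_k$, so $|\xi\cdot Y|\le1$. Put $u_i=\xi_i(t\rho^{k_i})^{1/2}/\sigma_i$, so that $\|u\|\asymp\|\xi\|$. We obtain
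$$
1-\E|\varphi(\xi)|^2\ge c\delta^d\sum_{k\le k_n}\int_{\mathcal S_k}\Big(\sum_{i\colon k_i\le k}u_i\rho^{(k-k_i)/2}v_i\Big)^2 .
$$
If $k$ is the smallest $k_i$ with $u_i\neq0$, the $k$-th term is positive, as in the proof of Theorem~\ref{thm:cov}. By compactness of $[0,\rho_0]$ the right-hand side is at least $c\delta^d\|\xi\|^2$, and the claim follows.

It remains to treat $n=1$ and $\rho$ larger than a suitable constant. Let $N$ be the number of points in the block, $r=\E N\asymp\rho$, and $a=\xi m_1t^{-1/2}$. We may assume that $|a|$ is small. For $x$ in the block, $D_xY=D_xF$, and \eqref{eq:chaos} and \eqref{eq:gbound} give
\begin{equation}\label{eq:linear}
\E(\xi D_xY-a)^2\le Ca^2/\rho .
\end{equation}
The Poincar\'e inequality, applied given the collar, shows that $\xi(Y-Y')-a(N-N')$ has $L^2$-norm at most $C|a|$. Further, $\E\cos(a(N-N'))=e^{-2r(1-\cos a)}$. Hence
$$
\|1-e^{\mathrm i\xi(Y-Y')}\|_2\ge\|1-e^{\mathrm ia(N-N')}\|_2-C|a|\ge c\min\{1,|a|\sqrt r\},
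$$
since $r$ is large and $|a|$ is small. Thus $\E|\varphi(\xi)|\le1-c\min\{1,ra^2\}$.

Next, the Mecke formula gives, conditionally on the collar,
$$
\E[(N-r)e^{\mathrm i\xi Y}]=\int_{\text{block}}\E\big[e^{\mathrm i\xi Y}(e^{\mathrm i\xi D_xY}-1)\big]\,\mu(dx).
$$
By \eqref{eq:linear} this implies $r|e^{\mathrm ia}-1|\,\E|\varphi(\xi)|\le\sqrt r+Cr|a|\rho^{-1/2}$. So $\E|\varphi(\xi)|\le C(ra^2)^{-1/2}$. Together the two bounds give $\E|\varphi(\xi)|\le(1+ra^2)^{-c}$, and $ra^2\asymp\delta^d\xi^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
By Theorem~\ref{thm:smooth} only $d_c\le C\gamma$ is left. By Theorem~\ref{thm:cov} we have $\lambda\ge c$.

We use the following inequality for a smooth probability density $q$ on $\R^n$. With $N=2n+4$,
\begin{equation}\label{eq:density}
\|\nabla^2q\|_1+\|\nabla^3q\|_1\le C\int(1+\|v\|^2)q(v)\,dv+C\int\|\xi\|^N|\widehat q(\xi)|\,d\xi .
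\end{equation}
To see this, divide the unit cube at $z\in\mathbb Z^n$ into cubes of side $r\asymp(1+\|z\|)^{-2/3}$, and compare $q$ on each of them with its Taylor polynomial. By the equivalence of norms on polynomials, this unit cube contributes at most $Cr^{-3}$ times its $q$-mass, plus $Cr^{N-3}\|\nabla^Nq\|_\infty$. Summing over $z$ gives \eqref{eq:density}.

Let $\zeta$ have a symmetric Schwartz density whose Fourier transform is supported in the unit ball. Let $\eps=\gamma/c$, with $c$ from Lemma~\ref{le:fourier}. By \eqref{eq:smoothing} it suffices to show $|\mathcal E(s)|\le C\gamma$ for $h(y)=\P(y+\eps\zeta\in K)$. For $s\ge\frac12$ the second and third derivatives of $h_s$ are bounded, so \eqref{eq:Es} and Lemma~\ref{le:size} apply.

Let $s<\frac12$. Fix $(A,B,B',\vartheta)$ and $x\in A$. Call a block \emph{far} if its center has distance at least $4$ from $x$. There are at least $c\delta^{-d}$ far blocks. Let $\cG$ be generated by the points outside the far blocks. Given $\cG$, the vector $F$ is a constant plus the sum $X$ of the independent vectors $Y_z-\E[Y_z\mid\cG]$ of the far blocks. Let $q$ be the conditional density of $X+\eps\zeta/\bar s$. Then
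$$
y\mapsto\E[h_s(\bar s(F+y))\mid\cG]
$$
is the convolution of a function bounded by one with the reflection of $q$. So its second and third derivatives are bounded by a constant times the right-hand side of \eqref{eq:density}, which we call $Q$.

We have $\E\|X\|^2\le\operatorname{tr}\Sigma\le C$. Moreover, $\widehat q$ vanishes for $\|\xi\|>1/\eps$, and otherwise Lemma~\ref{le:fourier} gives
$$
\E|\widehat q(\xi)|\le(1+c\delta^d\|\xi\|^2)^{-c\delta^{-d}}\le C(1+\|\xi\|)^{-N-n-1}.
$$
The last step holds because the middle term is increasing in $\delta$, and $\delta$ is below a small constant. Hence $\E Q\le C$.

Now $Q$ depends only on the collars of the far blocks, while $U$ depends only on $\eta\cap B^d(x,2)$. So $U$ is $\cG$-measurable and independent of $Q$. Therefore the expectation in \eqref{eq:Es} has modulus at most
$$
C\,\E[Q\min\{1,\|U\|\}]\le C\,\E\min\{1,\|U\|\},
$$
and Lemma~\ref{le:size} completes the proof.
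\end{proof}

\subsection{The dense regime}\label{sec:dense}

In this subsection $\rho\ge1$.

\begin{theorem}\label{thm:dense}
If all $\alpha_i$ are nonnegative, then
$$
d_K(F,Z)\asymp t^{-1/2}\qquad\text{and}\qquad d_c(F,Z)\le C(t\lambda)^{-1/2}.
$$
\end{theorem}

The first statement needs no assumption on $\lambda$. With Theorem~\ref{thm:convex} it shows that \eqref{eq:AR} is the exact order of $d_K$ for all $\rho$. By Theorem~\ref{thm:cov}, the second statement always gives $d_c\le C(\rho^{k_n}/t)^{1/2}$.

\begin{proof}
We prove $d_\cK(F,Z)\le C\Lambda t^{-1/2}$ for both classes, with $\Lambda$ from \eqref{eq:shell}. Upper indices denote coordinates in an orthonormal eigenbasis of $\Sigma$, and partial derivatives are taken in this basis. The eigenvalues are $\nu_a^2\ge c\rho^{-k_n}$.

\emph{Step 1: Variances.} By \eqref{eq:gbound}, $|g^{(j)}|\le Ct^{-1/2}\rho^{1-j}$. Put $P_x=(1+\eta(B^d(x,1))/\rho)^{k_n}$. By the pointwise bound for $I_j$, every coordinate $X_x$ of $G_x$ or $D_xF$ satisfies
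\begin{equation}\label{eq:pointwise}
|X_x|\le Ct^{-1/2}P_x,\qquad|D_yX_x|\le Ct^{-1/2}\rho^{-1}P_x\,\1(\|x-y\|\le1).
\end{equation}
Fix $a$. Let $M_x$ and $M_{xy}$ be the sums of $|X_x|$ and of $|D_yX_x|$, respectively, over the coordinates $b$ with $\nu_b\le\nu_a$. For every fixed $m$,
\begin{equation}\label{eq:weighted}
\int\E P_x^mM_x^2\,d\mu+\iint\E P_x^mM_{xy}^2\,d\mu^2\le C\nu_a^2 .
\end{equation}
For $m=0$ this follows from \eqref{eq:chaos} and orthogonality. For general $m$, note that $P_x\le C$ outside an event of probability at most $e^{-c\rho}$. By \eqref{eq:pointwise} this event contributes at most $Ce^{-c\rho/2}\le C\nu_a^2$.

We consider the functionals
$$
Y_x=G_x^{b_1}D_xF^{b_2}\qquad\text{and}\qquad
Y_x=tP_x^2\,|G_x^{b_1}D_xF^{b_2}D_xF^{b_3}D_xF^{b_4}| .
$$
Let $\nu_a$ be the largest of the $\nu_{b_i}$. By \eqref{eq:pointwise} and $D_yP_x^2\le C\rho^{-1}P_x^2$, both satisfy $|Y_x|\le Ct^{-1/2}P_x^5M_x$ and
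$$
|D_yY_x|\le Ct^{-1/2}\rho^{-1}P_x^5(M_x+M_{xy})\,\1(\|x-y\|\le1).
$$
The Poincar\'e and Cauchy-Schwarz inequalities bound the variance of $\int Y_x\,d\mu$ by $C\rho\iint\E(D_yY_x)^2d\mu^2$. With \eqref{eq:weighted} and \eqref{eq:skorohod} we get
\begin{equation}\label{eq:var}
\Var\int Y_x\,d\mu+\E J(Y)^2\le Ct^{-1}\nu_a^2 .
\end{equation}
For the second functional we also have $\int\E Y_x\,d\mu\le C\nu_{b_i}\nu_{b_l}$ for any two of the four positions $i\neq l$. This follows by applying \eqref{eq:pointwise} to the other two factors and then using \eqref{eq:weighted}.

\emph{Step 2: Derivatives.} Let $\eps=Lt^{-1/2}$, where $L\ge1$ is chosen below; the constants will not depend on $L$. Put $\Xi=\Lambda\eps+d_\cK(F,Z)$. Let $h(y)=\P(y+\eps\zeta\in K)$, where now $\zeta$ has a smooth density supported in $[-1,1]^n$. With the maximum norm distance, define
$$
\chi(y)=(1+\operatorname{dist}(y,\partial K)/\eps)^{-2},\qquad\Psi_s(y)=\E\chi(y+2sZ).
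$$
The function $\chi$ is dominated by a mixture of the indicators of $K^r\setminus K^{-r}$ in which $r$ has mean $\eps$. So \eqref{eq:shell} gives $\Psi_s\le\Lambda\eps/(2s)$. Replacing $F$ by a copy of $Z$ changes the probability of such a shell by at most $2d_\cK(F,Z)$. Hence
\begin{equation}\label{eq:Psi}
\E\Psi_s(\bar sF)\le2\Xi,\qquad\|\Psi_s(\bar sF)\|_2\le s^{-1/2}\,\Xi .
\end{equation}
Put $\tau_a=\max\{\eps,s\nu_a\}$. For $m\le4$ we claim that
\begin{equation}\label{eq:deriv}
|\partial_{a_1}\cdots\partial_{a_m}h_s(y+v)|\le\frac{C(1+\|v\|/\eps)^2}{\eps\,\tau_{a_1}\cdots\tau_{a_{m-1}}}\,\Psi_s(y).
\end{equation}
For each $i<m$ with $s\nu_{a_i}>\eps$, move $\partial_{a_i}$ onto the Gaussian density, at the cost of a factor $(s\nu_{a_i})^{-1}$. The resulting Hermite polynomial is absorbed by replacing $Z$ with $2Z$. Each remaining derivative acts on $h$ and costs $\eps^{-1}$. There is at least one of them, so only points $y'+v$ within distance $\eps$ of $\partial K$ contribute. There $\chi(y')\ge(2+\|v\|/\eps)^{-2}$, which proves \eqref{eq:deriv}.

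\emph{Step 3: The recursion.} Put $Y_x^{ab}=G_x^aD_xF^b$. By \eqref{eq:ibp} the first term of $\mathcal E(s)$ is
$$
\sum_{a,b}\int\E\Big[Y_x^{ab}\int_0^1\partial_{ab}h_s(\bar sF+\vartheta\bar sD_xF)\,d\vartheta\Big]\mu(dx).
$$
Apply the trapezoidal rule in $\vartheta$, and the Mecke formula to the endpoint $\vartheta=1$. This gives
$$
\mathcal E(s)=\sum_{a,b}\E\big[\partial_{ab}h_s(\bar sF)\,(\Gamma^{ab}-\Sigma^{ab})\big]+\mathcal E'(s),\qquad
\Gamma^{ab}=\int Y_x^{ab}d\mu+\tfrac12J(Y^{ab}),
$$
where $\mathcal E'(s)$ involves only fourth derivatives. By \eqref{eq:ibp}, $\E\Gamma^{ab}=\Sigma^{ab}$. Use \eqref{eq:deriv} with $a_1$ the index of the larger eigenvalue, together with \eqref{eq:var} and \eqref{eq:Psi}. This bounds the sum by $C\Xi\,t^{-1/2}\eps^{-1}s^{-3/2}$.

The remainder $\mathcal E'(s)$ is a sum over quadruples of indices. Relabel such a quadruple so that $\nu_1\ge\nu_2\ge\nu_3\ge\nu_4$, and let $Y_x$ be the corresponding functional of the second kind in Step 1. Since $1+\|D_xF\|/\eps\le CP_x$, the quadruple contributes at most
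\begin{align*}
\frac{C}{t\eps\tau_1\tau_2\tau_3}\,\E\Big[\Psi_s(\bar sF)\int Y_x\,d\mu\Big]
&\le\frac{C\,\Xi}{t\eps\tau_1\tau_2\tau_3}\big(\nu_2\nu_3+s^{-1/2}t^{-1/2}\nu_1\big)\\
&\le C\,\Xi\Big(\frac{\nu_1^2}{t\eps\tau_1^3}+\frac1{t^{3/2}\eps^3s^{3/2}}\Big).
\end{align*}
Here we used that $\nu/\max\{\eps,s\nu\}$ is nondecreasing in $\nu$. Now $\int_0^1s\nu_1^2\tau_1^{-3}ds\le2/\eps$. So \eqref{eq:interpol} gives $|\E h(F)-\E h(Z)|\le C\Xi/L$, and by \eqref{eq:smoothing}
$$
d_\cK(F,Z)\le CL^{-1}\big(\Lambda\eps+d_\cK(F,Z)\big)+4\Lambda\eps .
$$
Choosing $L$ large proves the upper bounds. The lower bound is contained in Theorem~\ref{thm:smooth}.
\end{proof}

The convex distance cannot be of order $t^{-1/2}$ in general. The reason is that $f_k$ behaves like a multiple of $f_0^{k+1}$, so the pair lies close to a curved line, and convex sets detect the curvature. In the next theorem the exponents are arbitrary admissible ones.

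\begin{theorem}\label{thm:curved}
If $n\ge2$ and $k_1=0$, then
$$
d_c(F,Z)\ge c\,(\delta^{-d}+t\delta)^{-1/2}.
$$
\end{theorem}

\begin{proof}
Put $\omega^2=\rho^{-1}+\delta$. The claim is $d_c\ge c/(\omega\sqrt t)$. By Theorem~\ref{thm:smooth} we may assume that $\omega$ is small. Since $t\omega^2\ge1$, we may also assume that $d_c$ is small.

Here $F_1=(\eta(W')-t)/\sqrt t$. Let $k=k_2\ge1$, and write $O(\omega)$ for a random variable of $L^2$-norm at most $C\omega$. By \eqref{eq:gbound}, and since $\bar g_2(\{x\})=m_2$ in the bulk,
$$
I_1(g_2^{(1)})=m_2F_1+O(\omega),\qquad I_j(g_2^{(j)})=O(\omega)\quad(j\ge2).
$$
Hence $R=(F_2-\Sigma_{12}F_1)/v$ has variance one for some $0<v\le C\omega$, and it is uncorrelated with $F_1$. By the definition of $g_2$,
$$
\int g_2(A\cup\{x\})\,\mu(dx)=(k+1-|A|)\,g_2(A).
$$
Also $\E\int D_xR\,d\mu=\sqrt t\,\E F_1R=0$, and $D_xF_1$ is constant. So \eqref{eq:chaos} yields
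$$
\int D_xR\,\mu(dx)=\frac1v\sum_{j\ge1}\frac{k+1-j}{j!}I_j(g_2^{(j)})=\frac1v\big(km_2F_1+O(\omega)\big).
$$

Let $N=(N_1,N_2)$ be standard Gaussian, and fix $f\in C_c^\infty(\R^2)$ with $\E N_1\partial_2f(N)=1$. We use the Mecke formula, Taylor's formula and $\int\E\|D_x(F_1,R)\|^2d\mu\le C$. With all functions evaluated at $(F_1,R)$, we get
$$
\E F_1f=t^{-1/2}\int\E D_xf\,d\mu=\E\,\partial_1f+\frac{km_2}{v\sqrt t}\big(\E F_1\partial_2f+O(\omega)\big).
$$
The Taylor remainder $O(t^{-1/2})$ is included here, because $v\le C\omega$.

The pair $(F_1,R)$ is a linear image of $F$, and preimages of quadrants are convex. Integration by parts therefore gives
$$
|\E\phi(F_1,R)-\E\phi(N)|\le\|\partial_{12}\phi\|_1\,d_c(F,Z)\qquad\text{for }\phi\in C_c^\infty(\R^2).
$$
We apply this to $x_1f-\partial_1f$, which has Gaussian mean zero, and to $x_1\partial_2f$. It follows that
$$
Cd_c\ge\frac{km_2}{v\sqrt t}\,(1-Cd_c-C\omega)\ge\frac c{\omega\sqrt t}. \qedhere
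$$
\end{proof}

Theorems~\ref{thm:cov}, \ref{thm:dense} and \ref{thm:curved} combine to give the following.

\begin{corollary}\label{cor:dense}
Let $n\ge2$ and $k_1=0$, and let $\alpha_2,\dots,\alpha_n$ be nonnegative and distinct. Then $d_c(F,Z)\le C\delta^{d/2}$. If $n=2$, or if $t\delta^{d+1}\le1$, then
$$
d_c(F,Z)\asymp(\delta^{-d}+t\delta)^{-1/2}.
$$
\end{corollary}

\section{The \v{C}ech complex}\label{sec:Cech}

The faces of the \v{C}ech complex $\mathcal C(\eta_t,\delta)$ are the subsets of $\eta_t$ which fit into a ball of radius $\delta/2$. After rescaling, our proofs used only the following properties of the condition which defines a face.
\begin{enumerate}[(i)]
\item It is invariant under rigid motions and passes to subsets.
\item It fails for sets of diameter greater than one.
\item It holds for all subsets of a ball of radius $\frac12$.
\end{enumerate}
Property (iii) provides the faces inside a block, the faces used in the lower bounds, and the missing faces in Theorem~\ref{thm:cov}. The \v{C}ech condition has all three properties, which gives our last result.

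\begin{theorem}
Theorems~\ref{thm:cov}, \ref{thm:smooth}, \ref{thm:convex}, \ref{thm:dense}, \ref{thm:curved} and Corollary~\ref{cor:dense} hold for the volume-power functionals of $\mathcal C(\eta_t,\delta)$, with the same $\gamma$.
\end{theorem}

\end{document}
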